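\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cH{\mathcal H}
\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cS{\mathcal S}
\newcommand{\bA}{\mathbb{A}}
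\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Maps}{\mathsf{Map}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\StAdj}{\overline{\Adj}}
\newcommand{\PervCat}{\mathsf{PervCat}}
\newcommand{\CohCat}{\mathsf{CohCat}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\ssupp}{\mathsf{SS}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\cofib}{\mathsf{cofib}}
\newcommand{\colim}{\mathsf{colim}}

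\title{A short proof of mirror symmetry for hypertoric 2-categories $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gammage and Hilburn proved that microlocal perverse schobers on a hypertoric skeleton are equivalent to microlocal coherent schobers on the Gale dual skeleton. We give a short proof which does not assume the non-microlocal case. That case is reduced to the classical Dold--Kan theorem, and the passage to skeleta to an induction using the octahedral axiom.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The aim of this paper is to derive 3d mirror symmetry for hypertoric 2-categories $\cO$ from two exact triangles on the affine line.

\subsection{Overview}
Fix an exact sequence of tori
\begin{equation}\label{eq:tori}
1\longrightarrow G\longrightarrow D=(\CC^\times)^n\longrightarrow F\longrightarrow 1,
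\end{equation}
a character $t$ of $G$, and a cocharacter $m$ of $F$. These data determine a Lagrangian skeleton $\LL_G(t,m)$ in a hypertoric variety. The dual sequence determines a second skeleton $\LL_{F^\vee}(m,t)$. Gammage and Hilburn lifted the Koszul duality \cite{BLPW} between the corresponding categories $\cO$ to the following statement, whose terms are recalled in Definitions \ref{def:aside} and \ref{def:bside}.

\begin{mainthm}[{\cite[Theorem A]{GH}}]\label{thm:main}
For every commutative coefficient ring $\kk$ and all parameters $(t,m)$, generic or not, the stable 2-categories
\[
\mu\PervCat(\LL_G(t,m))\qquad\text{and}\qquad \mu\CohCat(\LL_{F^\vee}(m,t))
\]
are equivalent, by a functor taking each canonical generator $\cP^\alpha$ to the canonical generator $\cS^\alpha$.
\end{mainthm}

Let $\ell$ and $r$ be the integral kernels for pullback and pushforward along $0/\GG_m\hookrightarrow\bA^1/\GG_m$, and let $q$ be the shift of weights. There are exact triangles
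\begin{equation}\label{eq:triangles}
q\,\id\xrightarrow{\ x\ }\id\longrightarrow r\ell,
\qquad\qquad
\ell r\longrightarrow\id\xrightarrow{\ y\ }q\,\id[2],
\end{equation}
where $x$ and $y$ correspond to the coordinates on $\rT^*\bA^1$. We use them twice.

First, they say that both twists of the adjunction $\ell\dashv r$ are weight shifts. The Dold--Kan theorem shows that the free stable adjunction embeds in the 2-category of kernels, and every kernel lies in the image after a large enough shift. Inverting the twists therefore produces all kernels. This gives the case $t=m=0$ (\S\ref{sec:aside}).

Second, they say that the cone of a coordinate function is a round trip to a neighboring component of the skeleton. A kernel with unstable singular support is killed by certain monomials, so it is built from round trips through unstable components. This gives the general case (\S\ref{sec:bside}).

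\subsection{Earlier work}
The proof in \cite{GH} has two substantial inputs. One is the case $t=m=0$, due to Gammage, Hilburn and Mazel-Gee \cite[Theorem G]{GHM}, whose proof develops a theory of Smith ideals in stable monoidal categories and a Fourier transform of 3-categories. The other is a tensor product theorem for coherent sheaves with singular support \cite[Proposition 3.30]{BZCHN}, which is applied through computations with shifted Lagrangian correspondences. We use none of these results. The first input is reproved in \S\S\ref{sec:spherical}--\ref{sec:equivariance}, and the second is replaced by Proposition \ref{prop:ideal}. A reader who grants \cite[Theorem G]{GHM}, as is done in \cite{GH}, may skip those two subsections.

Several of our ideas have predecessors. The dictionary between spherical adjunctions and $\bA^1/\GG_m$, the relevance of Dold--Kan, and the use of de-equivariantization come from \cite{GHM}. The work closest to \S\ref{sec:spherical} is that of Abell\'an and G\"odicke \cite{AbG}. They show that the twists form a natural endomorphism of any stable adjunction, invert it by a sequential colimit, and identify the result using $\infty$-categorical Dold--Kan equivalences. They also report a related description of the free stable adjunction by Hilburn. We use the same colimit, but we map to the spectral side first. All coherence data are then supplied by a universal property, so that the Dold--Kan theorem for ordinary modules suffices, and the colimit requires no naturality of the twists. Proposition \ref{prop:ideal} adapts the familiar Koszul object argument from the theory of supports \cite{Nee,BIK}, and Lemma \ref{lem:gale} is a pointwise form of the linear programming duality in \cite{BLPW}.

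Besides standard higher algebra, we quote four results: the Hilbert--Mumford criterion, the universal property of the free adjunction, the Dold--Kan theorem, and the description of singular support on a global complete intersection. Each is stated where it is needed. The decategorification result \cite[Theorem B]{GH} is a separate statement, which we do not discuss.

\subsection{Notation and conventions}\label{sec:conventions}
Categories and 2-categories are $(\infty,1)$- and $(\infty,2)$-categories, and tensor and fiber products are derived. We denote by $\St$ the 2-category of small, idempotent-complete, $\kk$-linear stable categories. A subcategory is \bit{thick} if it is full and closed under shifts, cones and summands.

We identify an $\St$-enriched category $\cC$ having finitely many objects with the monoidal category of matrices $\bigoplus_{\alpha,\beta}\cC(\alpha,\beta)$, and we compose from right to left. Then $\Fun(\cC,\St)$ is the 2-category $\Mod_\cC$ of left module categories. For objects $\cP^\gamma$ of such a 2-category, $\langle\cP^\gamma\rangle$ denotes their closure under colimits and tensoring with $\St$. Quotients are formed among presentable $\St$-linear 2-categories. Thus the quotient by $\langle\cP^\gamma\rangle$ is the reflective sub-2-category on which every $\Hom(\cP^\gamma,-)$ vanishes. All our comparison functors commute with tensoring by $\St$, so they are equivalences as soon as their underlying functors of categories are.

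\section{Hyperplanes and Lagrangian skeleta}
Let $V_t\subset\mathfrak d^\vee_\RR=\RR^n$ be the preimage of $t\in\mathfrak g^\vee_\RR$. It is a translate of $V_0=\mathfrak f^\vee_\RR$, so $m$ defines an affine function on $V_t$ up to a constant. For $\sigma\in\{+,0,-\}^n$, put
\[
C^\sigma:=\{v\in\RR^n\mid \sigma_iv_i\geq0\text{ for all }i\},\qquad \cH^\sigma:=C^\sigma\cap V_t.
\]

\begin{definition}
A \bit{sign vector} is an element $\alpha\in\{+,-\}^n$. We write
\[
I:=\{\alpha\mid \cH^\alpha\neq\emptyset\},\qquad
J:=\{\alpha\in I\mid m\text{ is unbounded below on }\cH^\alpha\}.
\]
\end{definition}

In the language of \cite{GH}, $I$ consists of the $t$-semistable sign vectors for $G$, and $J$ of those which are also $m$-unbounded. The parameters enter the A-side only through these two sets.

On the B-side, let $D^\vee$ act on $\bA^n$ in the standard way, and give $\rT^*\bA^n$ coordinates $(x_i,y_i)$. Let $X^\alpha\subset\bA^n$ be the subspace where $x_i=0$ whenever $\alpha_i=-$. Its conormal $\LL^\alpha$ is an affine space with coordinates
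\begin{equation}\label{eq:z}
z_i:=x_i\quad\text{if }\alpha_i=+,\qquad\qquad z_i:=y_i\quad\text{if }\alpha_i=-.
\end{equation}
Write $\LL$, $\LL^I$, $\LL^J$ for the unions of the $\LL^\alpha$ over all sign vectors, over $I$, and over $J$.

Say that a cocharacter $v$ of $D^\vee$ \bit{attracts} $p\in\LL$ if $\lim_{s\to0}v(s)p$ exists. The point $p$ is \bit{$t$-bounded} if it is attracted by a lift of some positive multiple of $t$. By the Hilbert--Mumford criterion \cite[Proposition 2.5]{King}, it is \bit{$m$-unstable} exactly when it is attracted by a cocharacter $v$ of $F^\vee$ with $m(v)<0$. The skeleton $\LL_{F^\vee}(m,t)$ is the locus of points which are $t$-bounded and not $m$-unstable, modulo $F^\vee$.

\begin{lemma}\label{lem:gale}
The $t$-bounded locus in $\LL$ is $\LL^I$, and the $m$-unstable locus in $\LL^I$ is $\LL^J$.
\end{lemma}
\begin{proof}
Given $p\in\LL$, let $\sigma_i$ be $+$ if $x_i(p)\neq0$, $-$ if $y_i(p)\neq0$, and $0$ otherwise. Then $v$ attracts $p$ if and only if $v\in C^\sigma$. All our polyhedra are rational, so $p$ is bounded if and only if $\cH^\sigma$ is nonempty. In that case $\cH^\sigma$ has recession cone $C^\sigma\cap V_0$, so $p$ is unstable if and only if $m$ is unbounded below on $\cH^\sigma$. Finally, $\cH^\sigma$ is the union of the finitely many $\cH^\alpha$ with $p\in\LL^\alpha$, and each of these two properties holds for a finite union exactly when it holds for some member.
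\end{proof}

\begin{remark}
In \cite{GH}, boundedness is defined by limits at $\infty$. To pass to that convention, replace $m$ by $-m$ and let $D^\vee$ act on $\bA^n$ through its inversion automorphism.
\end{remark}

\section{Toric convolution categories}
Let $H\subset D^\vee$ be a subtorus, and put $Z_{\beta\alpha}:=X^\beta\times_{\bA^n}X^\alpha$.

\begin{definition}
The \bit{convolution 2-category} $\cA_H$ has the sign vectors as its objects, with $\cA_H(\alpha,\beta):=\Coh(Z_{\beta\alpha}/H)$. Its full sub-2-category on $I$ is denoted $\cA_H^I$. We abbreviate $\cA_{D^\vee}$ to $\cA$, and we write $\cB$ for $\cA$ when $n=1$.
\end{definition}

Concretely, grade $\kk[\bA^n]$ by the character lattice $\widehat H$. A 1-morphism $\alpha\to\beta$ is a $(\kk[X^\beta],\kk[X^\alpha])$-bimodule in complexes of graded $\kk[\bA^n]$-modules, and composition is the relative tensor product. Let $e_i$ be the weight of $x_i$, and let $q^\chi$ be the functor raising weights by $\chi\in\widehat H$. The Koszul resolution gives
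\[
\kk[Z_{\beta\alpha}]\simeq\kk[x_i\mid\alpha_i=\beta_i=+]\otimes\kk[\epsilon_i\mid\alpha_i=\beta_i=-],
\]
where the $\epsilon_i$ are exterior variables of cohomological degree $-1$ and weight $e_i$. Let $K_{\beta\alpha}$ be the module $H^0\kk[Z_{\beta\alpha}]$. In particular $K_{\alpha\alpha}=\id_\alpha$.

When $\kk$ is regular Noetherian, for instance a field or $\ZZ$, the objects $q^\chi K_{\beta\alpha}$ thickly generate $\cA_H(\alpha,\beta)$. Indeed, a coherent complex is built from its cohomology modules, and these are perfect over the regular ring $H^0\kk[Z_{\beta\alpha}]$. Over other rings, bounded coherent complexes need not be closed under convolution, even for $n=0$. There we understand $\Coh$ to mean the thick subcategory generated by the $q^\chi K_{\beta\alpha}$, which is the base change of the category over $\ZZ$.

For $n=1$, the ring map $\kk[x]\to\kk$ gives an adjunction $\ell\dashv r$ in $\cB$, where $\ell:=K_{-+}$ and $r:=K_{+-}$. Its unit is $\kk[x]\to\kk$, with fiber $q\,\kk[x]$. Its counit is $\kk[\epsilon]\to\kk$, with fiber $q\,\kk[1]$. These are the triangles \eqref{eq:triangles}, the second of which defines $y$. Splicing copies of that triangle gives the periodic free resolution of $\kk$ over $\kk[\epsilon]$, whence $\Ext^\bullet_{\kk[\epsilon]}(\kk,\kk)=\kk[y]$. Tensoring these resolutions over the coordinates, we find in general
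\begin{equation}\label{eq:ext}
\bigoplus_{\chi\in\widehat H}\Ext^\bullet(K_{\beta\alpha},q^\chi K_{\beta\alpha})
=\kk[x_i\mid\alpha_i=\beta_i=+]\otimes\kk[y_i\mid\alpha_i=\beta_i=-]=\kk[\LL^\alpha\cap\LL^\beta],
\end{equation}
where $x_i:K_{\beta\alpha}\to q^{-e_i}K_{\beta\alpha}$ and $y_i:K_{\beta\alpha}\to q^{e_i}K_{\beta\alpha}[2]$.

\begin{lemma}\label{lem:basechange}
Let $\Lambda:=\pi_1G=\ker(\ZZ^n\to\widehat{F^\vee})$ act on the Hom categories of $\cA$ by weight shifts.
\begin{enumerate}
\item Exterior product is an equivalence $\cB^{\otimes n}\simeq\cA$.
\item Restriction of equivariance identifies the coinvariants $\cA(\alpha,\beta)_{h\Lambda}$ with $\cA_{F^\vee}(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both functors reach all the generators, so it suffices to compare Hom complexes between generators. In a tensor product of categories these are tensor products, and in the coinvariants they are the sums $\bigoplus_{\lambda\in\Lambda}\Hom(M,q^\lambda N)$. In each case the functor matches the monomial bases of \eqref{eq:ext}.
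\end{proof}

\section{Microlocal perverse schobers}\label{sec:aside}
We will twice use the following observation.

\begin{lemma}\label{lem:formal}
Let $\cC\to\cC'$ be a map of algebras in $\St$, and let $\cK\subset\Mod_\cC$ be a full sub-2-category containing the restriction of every $\cC'$-module. If the unit $\cM\to\cC'\otimes_\cC\cM$ is an equivalence for all $\cM\in\cK$, then restriction is an equivalence $\Mod_{\cC'}\simeq\cK$.
\end{lemma}
\begin{proof}
By a triangle identity, the counit becomes invertible after restriction, and restriction is conservative.
\end{proof}

\subsection{Spherical adjunctions}\label{sec:spherical}
Let $\Adj$ be the free adjunction \cite{SS}. Its 1-morphisms are the words in $L:+\to-$ and its right adjoint $R$. One has $\Adj(+,+)=\Delta_+$ and $\Adj(-,-)=\Delta_+^{\mathrm{op}}$, where $\Delta_+$ is the category of finite, possibly empty, ordinals. The words $(RL)^a$ and $(LR)^a$ correspond to the ordinal $\underline a$ with $a$ elements.

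\begin{theorem}[{\cite[\S4.4]{RV}}]\label{thm:rv}
For any 2-category $\cK$, evaluation at $L$ identifies the space $\Maps(\Adj,\cK)$ with the union of those components of $\Maps([1],\cK)$ which consist of left adjoints.
\end{theorem}

Let $\StAdj$ be the $\kk$-linear stabilization of $\Adj$. Its Hom categories are thickly generated by words, and the Hom complex between two words is the free $\kk$-module on their set of 2-morphisms in $\Adj$. The \bit{free spherical adjunction} $\Sph$ is obtained from $\StAdj$ by inverting the \bit{twists}
\[
T_+:=\fib(\id_+\to RL),\qquad T_-:=\cofib(LR\to\id_-)[-2].
\]
The 2-category of \bit{perverse schobers} on $\CC^n$ is $\PervCat_\LL(\CC^n):=\Fun(\Sph^{\otimes n},\St)$. It is the full sub-2-category of $\StAdj^{\otimes n}$-modules on which all twists act invertibly.

By Theorem \ref{thm:rv}, the adjunction $\ell\dashv r$ defines a functor $\rho:\StAdj\to\cB$. By \eqref{eq:triangles}, we have $\rho(T_\pm)\simeq q\,\id_\pm$. We analyze $\rho$ with the augmented form of the Dold--Kan theorem, which follows from the usual one because an augmentation is just a map out of $H_0$.

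\begin{theorem}[{\cite[Theorem 8.4.1]{Wei}}]\label{thm:dk}
Normalized chains give an equivalence between the ordinary categories of augmented simplicial $\kk$-modules and of chain complexes in homological degrees $\geq-1$.
\end{theorem}

\begin{proposition}\label{prop:ff}
The functor $\rho$ is fully faithful on each Hom category.
\end{proposition}
\begin{proof}
It suffices to compare Hom complexes between words. We start with $\StAdj(+,+)$. Resolve the algebra $r\ell=\kk[x]/x$ by its Koszul algebra. Then, in the homotopy category, $\rho$ sends $\underline a$ to
\[
E_a:=\kk[x][\epsilon_1,\ldots,\epsilon_a],\qquad d\epsilon_j=x,
\]
and a monotone map $f$ to the map $\epsilon_j\mapsto\epsilon_{f(j)}$. Setting $x=1$ turns $E_a$ into a complex $N_a$. Up to a shift by one, and functorially in $\underline a$, this is the normalized complex of the augmented simplicial module $\kk[\Delta_+(-,\underline a)]$.

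The generators of $E_a$ in degree $-j$ have weight $j$. Hence a weight-preserving map $E_a\to E_b$ of degree $c$ is zero if $c<0$, and is $x^c$ times an arbitrary linear map $N_a\to N_b$ of degree $c$ otherwise. In other words, $\Hom(E_a,E_b)$ is the subcomplex of $\Hom(N_a,N_b)$ formed by the terms of degree $\geq0$. It has no cohomology in positive degrees, because $N_0=\kk$ and $N_a$ is contractible for $a>0$. Its $H^0$ is the module of chain maps $N_a\to N_b$. By Theorem \ref{thm:dk} and the Yoneda lemma, this module is free on the monotone maps $\underline a\to\underline b$, as required.

Next, for $U\in\StAdj(+,+)$, the functor $\rho$ respects the adjunction equivalences
\begin{gather*}
\Hom(LU,C)\simeq\Hom(U,RC),\qquad \Hom(UR,C)\simeq\Hom(U,CL),\\
\Hom(LUR,C)\simeq\Hom(U,RCL).
\end{gather*}
This settles every case in which the source word is not $\id_-$.

Finally, $\Hom(\id_-,(LR)^b)$ is $\kk$ for $b=0$ and zero for $b>0$, and we check the same in $\cB$. The case $b=0$ is contained in \eqref{eq:ext}. For $b>0$, the kernel $(\ell r)^b=\ell E_{b-1}r$ is built from shifts of the $q^j\ell r$ with $j\geq0$. By \eqref{eq:triangles}, $\Hom(\id_-,q^j\ell r)$ is the fiber of
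\[
y:\Hom(\id_-,q^j\id_-)\to\Hom(\id_-,q^{j+1}\id_-[2]).
\]
By \eqref{eq:ext}, this map is the isomorphism $\kk y^j\to\kk y^{j+1}$.
\end{proof}

\begin{proposition}\label{prop:ore}
Restriction along $\rho^{\otimes n}$ is an equivalence $\Mod_\cA\simeq\PervCat_\LL(\CC^n)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:ff} and Lemma \ref{lem:basechange}(1), $\cN:=\StAdj^{\otimes n}$ is a thick monoidal subcategory of $\cA$. It contains $q^\chi K_{\beta\alpha}$ for all $\chi\in\ZZ_{\geq0}^n$. The object $T:=\bigoplus_\alpha T_{\alpha_1}\boxtimes\cdots\boxtimes T_{\alpha_n}$ of $\cN$ becomes $q^{(1,\ldots,1)}\id$ in $\cA$. The increasing union of the subcategories $T^{-j}\cN$ is therefore thick and contains all generators, so it equals $\cA$. Each $T^{-j}\cN$ is a free right $\cN$-module on $T^{-j}$, and in these bases the inclusions are left multiplication by $T$. Thus for any $\cN$-module $\cM$,
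\[
\cA\otimes_\cN\cM\simeq\colim\big(\cM\xrightarrow{T}\cM\xrightarrow{T}\cdots\big),
\]
and the unit is the map from the first term. If $\cM$ is a perverse schober, then $T$ acts invertibly and the unit is an equivalence. Every $\cA$-module restricts to a perverse schober, since the twists are invertible in $\cA$. Now apply Lemma \ref{lem:formal}.
\end{proof}

\subsection{Equivariance}\label{sec:equivariance}
By Proposition \ref{prop:ore} and the Yoneda lemma, $\rho$ induces an equivalence $\Sph\simeq\cB$. Equivariant schobers are defined in \cite{GH} using a circle action on $\Sph$, that is, an $\EE_2$-map $\ZZ\to\Aut(\id_\Sph)$, whose generator has components $T_+$ and $T_-$. The product of $n$ copies is an action of $D\simeq B\ZZ^n$, and
\[
\PervCat_{\LL_G}(\CC^n/G):=\PervCat_\LL(\CC^n)^{hG}.
\]
On the other side, $\cA_H$ is linear over the symmetric monoidal category $\Perf(BH)$, so the weight shifts define an action of $B\widehat H$ on it. In particular, $\cB$ has a circle action whose generator has components $q\,\id_\pm\simeq T_\pm$. We need no further information about the action used in \cite{GH}, for the following reason.

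\begin{lemma}\label{lem:action}
Up to equivalence, $\Sph$ has only one circle action whose generator has components $T_+$ and $T_-$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:rv} and the universal properties of stabilization and localization, $\Gamma:=\Aut(\id_\Sph)$ is the loop space of $\Maps([1],\cB)$ at $\ell$. So it is the space of triples consisting of automorphisms $U_\pm$ of the objects $\pm$ and an equivalence $\ell U_+\simeq U_-\ell$. By \eqref{eq:ext}, each of $q\,\id_+$, $q\,\id_-$ and $q\ell$ has endomorphism complex $\kk$. The triples with $U_\pm\simeq q\,\id_\pm$ therefore form the connected space
\[
B\kk^\times\times_{B\kk^\times}B\kk^\times\simeq B\kk^\times.
\]
This shows that the generator is unique up to homotopy. It also shows that the group $\Gamma$ has no homotopy above degree $1$.

An action is a pointed map $\CC\PP^\infty\to B^2\Gamma$, and its generator is the restriction to $S^2$. The remaining cells of $\CC\PP^\infty$ have dimension at least $4$, while $B^2\Gamma$ has no homotopy above degree $3$. Hence any homotopy over $S^2$ extends.
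\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem G]{GHM}}]\label{prop:equivariant}
There is an equivalence $\Mod_{\cA_{F^\vee}}\simeq\PervCat_{\LL_G}(\CC^n/G)$ commuting with evaluation at each sign vector.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:ore} and Lemma \ref{lem:action}, the right side is $(\Mod_\cA)^{hG}$, where $G\simeq B\Lambda$ acts by weight shifts. The functor $\cA\to\cA_{F^\vee}$ is linear over $\Perf(BD^\vee)\to\Perf(BF^\vee)$, and $\Lambda$ maps to zero in $\widehat{F^\vee}$. So restriction of modules lifts to a functor
\[
\Mod_{\cA_{F^\vee}}\longrightarrow(\Mod_\cA)^{hG}.
\]
On both sides, the forgetful functor to $\Mod_\cA$ is conservative, preserves colimits, and has a left adjoint. By the Barr--Beck theorem \cite[Corollary 4.7.3.16]{HA}, it suffices to see that the induced map of monads is an equivalence. On a module $\cM$, this map is
\[
\colim_{g\in G}\,g\cM=\cM_{h\Lambda}\simeq\cA_{h\Lambda}\otimes_\cA\cM\longrightarrow\cA_{F^\vee}\otimes_\cA\cM,
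\]
which is an equivalence by Lemma \ref{lem:basechange}(2).
\end{proof}

\subsection{The A-side 2-category $\cO$}

\begin{definition}[\cite{GH}]\label{def:aside}
Let $\cP^\alpha\in\PervCat_{\LL_G}(\CC^n/G)$ corepresent evaluation at $\alpha$. The 2-category of \bit{microlocal perverse schobers} is
\[
\mu\PervCat(\LL_G(t,m)):=\langle\cP^\alpha\rangle_{\alpha\in I}\big/\langle\cP^\gamma\rangle_{\gamma\in J}.
\]
Its canonical generators are the images of the $\cP^\alpha$.
\end{definition}

Let $\cJ\subset\cA_{F^\vee}^I$ be the thick subcategory generated by the 1-morphisms which factor through an object of $J$. It is the smallest thick two-sided ideal containing $\id_\gamma$ for all $\gamma\in J$, and it is stable under weight shifts.

\begin{proposition}\label{prop:subquotient}
There is an equivalence $\mu\PervCat(\LL_G(t,m))\simeq\Mod_{\cA_{F^\vee}^I/\cJ}$ taking $\cP^\alpha$ to the module corepresented by $\alpha$.
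\end{proposition}
\begin{proof}
Put $\cC:=\cA_{F^\vee}^I$. Proposition \ref{prop:equivariant} identifies $\cP^\alpha$ with $\cA_{F^\vee}(\alpha,-)$. Left Kan extension along the full inclusion $\cC\subset\cA_{F^\vee}$ is fully faithful and preserves colimits, tensors and corepresentables. It therefore identifies $\Mod_\cC$ with $\langle\cP^\alpha\rangle_{\alpha\in I}$.

By \S\ref{sec:conventions}, the quotient consists of the $\cC$-modules $\cM$ which vanish at every $\gamma\in J$, that is, those on which $\cJ$ acts by zero. These include all restrictions of $\cC/\cJ$-modules. The cofiber of a functor in $\St$ is the Verdier quotient by the thick closure of its image, so for such $\cM$ we have
\[
(\cC/\cJ)\otimes_\cC\cM\simeq\cofib(\cJ\otimes_\cC\cM\to\cM)\simeq\cM.
\]
Lemma \ref{lem:formal} gives the equivalence. The quotient functor becomes $(\cC/\cJ)\otimes_\cC-$, which preserves corepresentables.
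\end{proof}

\section{Microlocal coherent schobers}\label{sec:bside}
\subsection{Singular support}
We need only the following description of the singular support of Arinkin and Gaitsgory. On a quotient stack, singular support is computed after pullback to the atlas.

\begin{theorem}[{\cite[\S\S3--5]{AG}}]\label{thm:ag}
Let $Z=U\times_V0$ be the derived zero fiber of a map from a smooth affine variety to a vector space, over a field of characteristic zero. The category $\Coh(0\times_V0)$ acts on $\Coh(Z)$ by convolution, and its unit has Ext algebra $\kk[V^*]$, generated in degree $2$. Under the embedding $\Sing(Z)\subset U\times V^*$, the singular support of $M\in\Coh(Z)$ is the zero locus of the kernel of the resulting map $\kk[U\times V^*]\to\Ext^\bullet(M,M)$.
\end{theorem}

Take $U=X^\beta$ and $V=\bA^n/X^\alpha$. Then $Z=Z_{\beta\alpha}$ and $\Sing(Z)=\LL^\alpha\cap\LL^\beta$, and the map $\Sing(Z)\to\rT^*\bA^n$ used in \cite{GH} is the inclusion. Functions on $U$ act through $\kk[X^\alpha\cap X^\beta]$, and $Z_{\alpha\alpha}=X^\alpha\times(0\times_V0)$. So the operators in Theorem \ref{thm:ag} are those induced on $M=M\circ\id_\alpha$ by the Ext algebra of $\id_\alpha$, which is $\kk[\LL^\alpha]$ by \eqref{eq:ext}. Thus the singular support $\ssupp(M)\subset\LL^\alpha$ of $M\in\cA_H(\alpha,\beta)$ is the zero locus of the kernel of
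\[
\kk[\LL^\alpha]=\kk[z_1,\ldots,z_n]\longrightarrow\bigoplus_\chi\Ext^\bullet(M,q^\chi M).
\]
For coefficient rings not covered by \cite{AG}, this description serves as the definition.

In particular, a monomial in the coordinates \eqref{eq:z} vanishes on $\ssupp(M)$ if and only if it acts nilpotently on $M$. Monomials act by natural transformations of exact functors, so the objects on which a given one is nilpotent form a thick subcategory, stable under weight shifts.

By Lemma \ref{lem:gale}, the $t$-bounded locus is the image of the conormal to $\bigsqcup_{\alpha\in I}X^\alpha\to\bA^n$. The $F^\vee$-equivariant convolution category of this map is $\cA^I_{F^\vee}$.

\begin{definition}[\cite{GH}]\label{def:bside}
The 2-category $\mu\CohCat(\LL_{F^\vee}(m,t))$ of \bit{microlocal coherent schobers} consists of the modules over the quotient of $\cA_{F^\vee}^I$ by the kernels whose singular support is $m$-unstable. Its canonical generator $\cS^\alpha$ is the module corepresented by $\alpha$.
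\end{definition}

\subsection{The unstable ideal}

\begin{proposition}\label{prop:ideal}
Let $\alpha,\beta\in I$. A kernel $M\in\cA_{F^\vee}(\alpha,\beta)$ lies in $\cJ$ if and only if $\ssupp(M)\subset\LL^J$.
\end{proposition}
\begin{proof}
The subspace $\LL^\alpha\cap\LL^\gamma$ of $\LL^\alpha$ is cut out by the $z_i$ with $\gamma_i\neq\alpha_i$. Hence $\LL^\alpha\cap\LL^J$ is cut out by monomials, and the condition $\ssupp(M)\subset\LL^J$ defines a thick subcategory.

If $\gamma_i\neq\alpha_i$, then $z_i$ acts by zero on the exterior product $K_{\gamma\alpha}$. Indeed, its $i$th factor is $\ell$ or $r$, and by \eqref{eq:ext} these have no Exts to their nontrivial weight shifts in $\cB$. So $z_i$ is nilpotent on every 1-morphism $\alpha\to\gamma$, and hence on every composite $\alpha\to\gamma\to\beta$. Such a composite therefore has singular support in $\LL^\gamma$. This proves the forward implication.

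For $S\subset\{1,\ldots,n\}$, let $W_S:\alpha\to\alpha$ be the exterior product whose $i$th factor is the round trip $r\ell$ or $\ell r$ if $i\in S$, and the identity otherwise. It has two properties.
\begin{enumerate}
\item $W_S$ factors through every sign vector which agrees with $\alpha$ outside $S$.
\item For $i\notin S$, the cone of $z_i$ acting on $MW_S$ is $MW_{S\cup\{i\}}$, up to shifts of weight and degree. This is \eqref{eq:triangles} in the $i$th coordinate.
\end{enumerate}
Suppose that $\ssupp(M)\subset\LL^J$. We show that $MW_S\in\cJ$ by descending induction on $S$. The case $S=\emptyset$ is the desired conclusion.

If some $\gamma\in J$ agrees with $\alpha$ outside $S$, then $MW_S\in\cJ$ by (1). Otherwise the monomial $w:=\prod_{i\notin S}z_i$ vanishes on $\LL^\alpha\cap\LL^\gamma$ for every $\gamma\in J$, so it is nilpotent on $M$. By (2), $MW_S$ is built from shifts of $M$, so some power $w^N$ acts by zero on $MW_S$. Then $MW_S[1]$ is a summand of the cone of $w^N$ on $MW_S$. By the octahedral axiom and (2), this cone is an iterated extension of shifts of the objects $MW_{S\cup\{i\}}$ with $i\notin S$, and it is zero if there is no such $i$. These objects lie in $\cJ$ by induction, and hence so does $MW_S$.
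\end{proof}

\begin{example}
Let $F^\vee$ be the diagonal in $(\GG_m)^2$, with $V_t=\{v_1-v_2=1\}$ and $m>0$. Then $I=\{{+}{+},{+}{-},{-}{-}\}$ and $J=\{{-}{-}\}$. For $\alpha={+}{+}$, the round trip $W_{\{1,2\}}$ is the Koszul complex of the origin in $\bA^2$, and killing it turns $\Coh(\bA^2/\GG_m)$ into $\Coh(\PP^1)$. The whole quotient $\cA^I_{F^\vee}/\cJ$ is the convolution category of $\PP^1\sqcup\{0\}\to\PP^1$, which is the running example of \cite{GH}.
\end{example}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every kernel in $\cA^I_{F^\vee}$ has singular support in $\LL^I$. By Lemma \ref{lem:gale}, this support is $m$-unstable exactly when it lies in $\LL^J$. By Proposition \ref{prop:ideal}, that happens exactly when the kernel lies in $\cJ$. Combining this with Proposition \ref{prop:subquotient}, we obtain
\[
\mu\PervCat(\LL_G(t,m))\simeq\Mod_{\cA^I_{F^\vee}/\cJ}=\mu\CohCat(\LL_{F^\vee}(m,t)).
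\]
Both $\cP^\alpha$ and $\cS^\alpha$ correspond to the module corepresented by $\alpha$.
\end{proof}

\end{document}
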